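\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
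\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Matrix completions with prescribed invariants]{The number of matrix completions with given invariant factors and minimal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any matrix over $\mathbb{F}_q[x]$ of degree at most $d$, we count the ways of adding rows and columns of degree at most $d$ so that the result has prescribed invariant factors, infinite elementary divisors and minimal indices. The answer is an explicit sum of constant terms of skew Hall--Littlewood functions. For $d=1$ this solves the counting version of the general matrix pencil completion problem. As applications, we extend Ram's count of the linear maps on a subspace with given invariant factors to maps with an arbitrary prescribed submatrix, we count the matrices in a conjugacy class with an arbitrary prescribed submatrix, and we solve a problem of Ram on restrictions of partially defined linear maps.
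\end{abstract}
\maketitle

\section{Introduction}
Fix a finite field $\Fq$. For $k\le n$, let $I_{n,k}$ consist of the first $k$ columns of the $n\times n$ identity matrix. An $n\times k$ matrix $B$ over $\Fq$ represents a linear map into an $n$-dimensional space $V$ from a $k$-dimensional subspace $W$, and the invariant factors of this map are by definition those of $xI_{n,k}-B$. Ram \cite{Ram17} proved that the number of such maps with given invariant factors, of total degree $e$, is
\begin{equation}\label{eq:ram}
\qb{k}{e}\,|\mathcal C|\prod_{i=e+1}^{k}(q^n-q^i),
\end{equation}
where $\mathcal C$ is the conjugacy class of $e\times e$ matrices with the same nonunit invariant factors. His main theorem is the equivalent statement in which the maximal invariant subspace is also fixed and the binomial coefficient is omitted.

We ask what happens to \eqref{eq:ram} when a submatrix of $B$ is prescribed. The natural setting is wider. The \emph{eigenstructure} of a polynomial matrix of degree at most $d$ consists of its invariant factors, its elementary divisors at infinity, and its left and right minimal indices. When $d=1$ these are Kronecker's complete invariants for a pencil. The problem is to count the polynomial matrices of degree at most $d$ with a given submatrix and a given eigenstructure.

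Several cases are known. Arora and Ram \cite{AR} refined \eqref{eq:ram} to similarity classes. Higher degree analogues, without prescribed entries, are studied in \cite{ARV,AgR,Ram26}. The closest work is \cite{Ram26}, where Ram uses his theorem on subspace profiles \cite{Ram23} to count the square matrices in a conjugacy class with prescribed \emph{columns}. He asks for the count under other prescriptions \cite[Problem~1.3]{Ram26}. He also asks for the number of restrictions of a partial map that lie in a given similarity class \cite[Problem~2.7]{Ram26}, and notes that this appears to be open even for maps with no nonzero invariant subspace.

The question of whether a completion exists is older. Principal submatrices were treated by S\'a \cite{Sa} and Thompson \cite{Th}. Completion by rows alone or by columns alone is settled in every degree; see Amparan et al.\ \cite{ABMR} and their references. Adding both rows and columns to an arbitrary pencil is the general matrix pencil completion problem, for which we know only of partial solutions; see \cite{LMZZ,DS}.

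Our main result, Theorem~\ref{th:main}, solves the counting problem with no hypothesis on the submatrix, the sizes, the degree or the eigenstructure. In Section~\ref{sec:monic} we fix the leading coefficient. Theorem~\ref{th:square} counts the matrices in a conjugacy class with any prescribed submatrix, Corollary~\ref{cor:principal} is a counting version of the S\'a--Thompson theorem, and Theorem~\ref{th:rect} extends \eqref{eq:ram} to any prescribed submatrix and any degree. Section~\ref{sec:res} solves \cite[Problem~2.7]{Ram26}. The formula also decides whether a completion exists (Corollary~\ref{cor:poly}), but we do not turn this into a list of inequalities. Nor do we treat sets of prescribed entries that are not submatrices.

The proof adds random columns and rows one at a time and follows the cokernel as a sheaf on the projective line. It uses the Hall algebra of such sheaves, due to Kapranov \cite{Kap} and Baumann and Kassel \cite{BK}, and the vertex operators of Jing \cite{Jing}. Kronecker modules and their Hall algebra have been applied to subpencil problems by Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS}. The effect of a row or column at a single point is closely related to Van Peski's results on corners of $p$-adic matrices \cite{VP}. The new step is to describe the change in the whole eigenstructure by a sum of two vertex operators (Proposition~\ref{prop:one}) whose powers have a closed form.

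\section{Preliminaries and Notation}
Fix $d\ge1$. Random elements of finite sets are uniform, and $\EE$ denotes expectation. We write $[n]=\{1,\dots,n\}$, $(q;q)_s=\prod_{i=1}^s(1-q^i)$ and $\pi(b,r)=\prod_{i=0}^{r-1}(1-q^{i-b})$. The last is the probability that an $r\times b$ matrix over $\Fq$ has rank $r$, and
\begin{equation}\label{eq:pi}
(-q)^{s}\,\pi(s,s)=q^{-\binom s2}(q;q)_s .
\end{equation}

The letter $f$ runs over the closed points of $\mathbb P^1$, namely the monic irreducible polynomials and the point $\infty$ of degree one. Put $t_f=q^{-\deg f}$. Unique factorization gives
\begin{equation}\label{eq:zeta}
\prod_{f\ne\infty}(1-y^{\deg f})=1-qy .
\end{equation}
A \emph{type} is a family $\lambda=(\lambda^f)$ of partitions, almost all empty, and $\|\lambda\|=\sum_f|\lambda^f|\deg f$. Let $\cT_\lambda$ be the torsion sheaf whose stalk at $f$ is a sum of cyclic modules of lengths $\lambda^f_1,\lambda^f_2,\dots$. For a partition $\alpha$ with $\ell(\alpha)$ parts, put
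$$
\cL_r=\cO(r-d-1),\qquad \cE_\alpha=\cL_{\alpha_1}\oplus\dots\oplus\cL_{\alpha_{\ell(\alpha)}} .
$$
Recall that a coherent sheaf on $\mathbb P^1$ is the direct sum of its torsion subsheaf and line bundles.

Call a vector bundle \emph{admissible} if it is a sum of line bundles $\cO(i)$ with $-d\le i\le0$. A morphism $A:\cW\to\cV$ of admissible bundles is an \emph{admissible map}. The duality $\cV^*=\mathcal{H}om(\cV,\cO(-d))$ preserves admissibility. A \emph{column} for $A$ is a map $\cO(-d)\to\cV$ and a \emph{row} is a map $\cW\to\cO$, so rows for $A$ are columns for $A^*$. We write $A(\infty)$ for the map on fibres at $\infty$.

\begin{definition}
An admissible map $A$ has \emph{eigenstructure} $(\alpha,\beta,\lambda)$ if
$$
\coker A\cong\cE_\alpha\oplus\cT_\lambda,\qquad \coker A^*\cong\cE_\beta\oplus\cT_\lambda .
$$
\end{definition}
The two torsion sheaves agree by the local Smith form. The parts of $\alpha$ and $\beta$ are positive because a line bundle quotient of an admissible bundle has degree at least $-d$. Also $\cE_\beta\cong(\ker A)^*$ and $\cE_\alpha\cong(\ker A^*)^*$.

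An $n\times k$ polynomial matrix $A$ of degree at most $d$ is an admissible map $\cO(-d)^k\to\cO^n$. Then $A^*$ is its transpose, $A(\infty)$ is its coefficient of $x^d$, and its rank is $n-\ell(\alpha)$. The numbers $\alpha_i-d-1$ and $\beta_i-d-1$ are its left and right minimal indices. The partition $\lambda^f$ lists the exponents of $f$ in the invariant factors of $A$, and $\lambda^\infty$ lists the exponents of $x$ in those of $x^dA(1/x)$. So the definition agrees with the classical one.

For symmetric functions we follow Macdonald \cite{Mac} and use plethystic brackets, inside which $q$ and $t$ count as variables. A list of variables $\bz=(z_1,\dots,z_j)$ is identified with the alphabet $z_1+\dots+z_j$. We put $\bar\bz=\sum z_i^{-1}$ and $z_\bullet=\prod z_i$. For any alphabet $\by$, define $\by^{(f)}$ by $p_r[\by^{(f)}]=p_{r\deg f}[\by]$. Let
$$
\Pi_t[\by,\by']=\exp\sum_{r\ge1}\frac{1-t^r}{r}\,p_r[\by]\,p_r[\by'],
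$$
which for two lists equals $\prod_{i,j}(1-ty_iy'_j)/(1-y_iy'_j)$. Put
$$
\omega(y)=\frac{1-y}{1-qy},\qquad \Delta(y_1,\dots,y_s)=\prod_{i<j}\omega(y_i/y_j).
$$
The symbol $\CT$ means the constant term in the auxiliary variables $\bz,\bw,\bu,\bv$, after each denominator $1-M$ has been expanded in nonnegative powers of the monomial $M$. Every constant term below is a finite sum.

Let $P_\rho$ and $Q_\rho=b_\rho(t)P_\rho$ be the Hall--Littlewood functions, with the scalar product $\langle P_\rho,Q_\tau\rangle=\delta_{\rho\tau}$. Multiplication by $\Pi_t[\by,X]$ is adjoint to the substitution $X\mapsto X+\by$. With $\nn(\rho)=\sum_i(i-1)\rho_i$, define
$$
\hQ_\rho=t^{-\nn(\rho)}Q_\rho,\qquad
G_{\rho\tau}[\by,\by';t]=t^{\nn(\tau)-\nn(\rho)}\sum_\eta P_{\tau/\eta}[\by;t]\,Q_{\rho/\eta}[\by';t].
$$
By \cite[III.2, Ex.~1, and III.5]{Mac},
\begin{gather}
\hQ_\rho[1/(1-t);t]=1,\label{eq:one}\\
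\Pi_t[\by,X]\,\hQ_\rho[X+\by';t]=\sum_\tau G_{\rho\tau}[\by,\by';t]\,\hQ_\tau[X;t].\label{eq:G}
\end{gather}
For types $\lambda,\mu$ we have the finite product
$$
\mathbf G_{\lambda\mu}[\by,\by']=\prod_f G_{\lambda^f\mu^f}\bigl[\by^{(f)},\by'^{(f)};t_f\bigr].
$$

When the parameter $t$ is not shown, it is $q$. Jing's operators $H_r$ and their adjoints are given by
\begin{equation}\label{eq:jing}
\sum_rz^rH_r\Phi=\Pi_q[z,X]\,\Phi[X-z^{-1}],\qquad
\sum_rz^{-r}H_r^\perp\Phi=\Pi_q[-z,X]\,\Phi[X+z^{-1}].
\end{equation}
For every integer sequence $\tau$ one has $Q_\tau=H_{\tau_1}H_{\tau_2}\cdots1$ \cite{Jing}. In our normalization, the straightening rule \cite[III.2, Ex.~2]{Mac} says that for $r<s$,
\begin{equation}\label{eq:straight}
\hQ_{(\dots,r,s,\dots)}=\sum_{0\le 2i\le s-r}\sigma_i\,\hQ_{(\dots,s-i,r+i,\dots)},
\end{equation}
where $\sigma_0=q^{1+r-s}$, $\sigma_i=(q^2-1)q^{2i+r-s-1}$ for $0<2i<s-r$, and $\sigma_i=1-q^{-1}$ for $2i=s-r$. We also use the torus orthogonality of Hall--Littlewood polynomials \cite[VI.9 and III (1.4)]{Mac}: if $\bu$ has $s$ variables and one of the partitions $\rho,\tau$ has exactly $s$ parts, then
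\begin{equation}\label{eq:orth}
\CT\ \Delta(\bu)\,P_\rho[\bu]\,Q_\tau[\bar\bu]=(q;q)_s\,\delta_{\rho\tau}.
\end{equation}

Finally, for coherent sheaves $\cM,\cN$, let $\cN\star\cM$ be the middle term of a random element of $\Ext^1(\cM,\cN)$. Let $g^\cF_{\cM\cN}$ count the subsheaves of $\cF$ isomorphic to $\cN$ with quotient isomorphic to $\cM$. Write $\aut$ for the number of automorphisms and $\chi=\dim\Hom-\dim\Ext^1$. Riedtmann's formula \cite{Rie} reads
\begin{equation}\label{eq:ried}
\Pr(\cN\star\cM\cong\cF)=q^{\chi(\cM,\cN)}\,g^\cF_{\cM\cN}\,\frac{\aut\cM\cdot\aut\cN}{\aut\cF}.
\end{equation}
The Hall algebra is associative and $\chi$ is biadditive, so $\star$ is associative in distribution.

\section{Completions with prescribed eigenstructure}
Let $\mathcal R$ be the tensor product of the rings of symmetric functions over $\mathbb Q$ in alphabets $X$, $Y$ and $X_f$, one for each point $f$. Grade it by giving degree $1$ to the letters of $X$ and $Y$ and degree $\deg f$ to those of $X_f$. Put
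$$
\psi(\cE_\alpha)=\hQ_\alpha[X],\qquad \psi(\cT_\lambda)=\prod_f\hQ_{\lambda^f}[X_f;t_f],
$$
$$
\Psi(\alpha,\beta,\lambda)=\hQ_\alpha[X]\,\hQ_\beta[Y]\,\psi(\cT_\lambda),\qquad
\Theta[\by]=\prod_f\Pi_{t_f}[\by^{(f)},X_f].
$$
Write $\Psi(A)$ for the value of $\Psi$ at the eigenstructure of $A$. The elements $\Psi(\alpha,\beta,\lambda)$ form a basis of $\mathcal R$. Hence, for random $A$, the coefficients of $\EE\,\Psi(A)$ are the probabilities of the various eigenstructures. We first treat bundles and torsion sheaves separately.

\begin{lemma}\label{lem:bundle}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] $\EE\,\psi(\cL_r\star\cE_\alpha)=q^{-|\alpha|}H_r\hQ_\alpha$.
\item[(ii)] $\sum_\iota\psi(\coker\iota)=-q^{|\alpha|-r}H_r^\perp\hQ_\alpha$, where $\iota$ runs over the nowhere vanishing maps $\cL_r\to\cE_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r<s$. By \cite[Thm.~13]{BK}, the extensions of $\cL_s$ by $\cL_r$ are the bundles $\cL_{s-i}\oplus\cL_{r+i}$ with $0\le2i\le s-r$. The Hall number is $q^{s-r+1}$ for $i=0$ and $(q^2-1)q^{s-r-1}$ otherwise. Such a bundle has $(q-1)^2q^{s-r-2i+1}$ automorphisms if $2i<s-r$, and $|\GL_2(\Fq)|$ if $2i=s-r$. Since $\chi(\cL_s,\cL_r)=1+r-s$, its probability in \eqref{eq:ried} is $\sigma_i$.

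Thus, for sequences $\tau$ of positive integers, $\EE\,\psi(\cL_{\tau_1}\star\cL_{\tau_2}\star\cdots)$ satisfies the rule \eqref{eq:straight}. It equals $\hQ_\tau$ when $\tau$ is weakly decreasing, because all the extensions then split. Each use of \eqref{eq:straight} lowers $\nn(\tau)$ and keeps the entries positive, so it equals $\hQ_\tau$ always. Taking $\tau=(r,\alpha)$, for which $\nn(\tau)=\nn(\alpha)+|\alpha|$, proves (i).

For (ii) we compare coefficients of $\hQ_\gamma$. Put $\ell=\ell(\gamma)$. By (i), both coefficients vanish unless $\ell(\alpha)=\ell+1$ and $|\alpha|=|\gamma|+r$, which we now assume. Automorphisms of $\cE_\gamma$ are block triangular, whence
\begin{equation}\label{eq:aut}
\aut\cE_\gamma=(-1)^\ell b_\gamma(q)\,q^{\binom\ell2+\sum_{i<j}(\gamma_i-\gamma_j)}
=(-1)^\ell q^{\binom\ell2+(\ell-1)|\gamma|}\langle\hQ_\gamma,\hQ_\gamma\rangle .
\end{equation}
Also $\chi(\cE_\gamma,\cL_r)=\ell(r+1)-|\gamma|$. By \eqref{eq:ried} and (i), the number of $\iota$ with cokernel $\cE_\gamma$ is
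$$
(q-1)g^{\cE_\alpha}_{\cE_\gamma\cL_r}
=-q^{2|\gamma|}\Pr(\cL_r\star\cE_\gamma\cong\cE_\alpha)\frac{\langle\hQ_\alpha,\hQ_\alpha\rangle}{\langle\hQ_\gamma,\hQ_\gamma\rangle}
=-q^{|\gamma|}\frac{\langle H_r\hQ_\gamma,\hQ_\alpha\rangle}{\langle\hQ_\gamma,\hQ_\gamma\rangle}.
$$
This is the coefficient of $\hQ_\gamma$ on the right of (ii).
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $\cT$ be a torsion sheaf and $\cK$ the sheaf of rational functions.
\begin{enumerate}
\item[(i)] $\sum_Dy^{\deg D}\,\EE\,\psi(\cT\star\cO_D)=\Theta[y]\,\psi(\cT)$, where $D$ runs over the effective divisors.
\item[(ii)] For random $\varphi\in\Hom(\cT,\cK/\cO)$, the expectation of $y^{\deg\im\varphi}\,\psi(\ker\varphi)$ is obtained from $\psi(\cT)$ by the substitutions $X_f\mapsto t_fX_f+y^{\deg f}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements factor over the points. Work at one point $f$, with Hall--Littlewood parameter $t=t_f$. Sending the module of type $\rho$ to $t^{\nn(\rho)}P_\rho$ turns the Hall product into multiplication, and this module has $t^{-|\rho|-2\nn(\rho)}b_\rho(t)$ automorphisms \cite[III (3.4), II (1.6)]{Mac}. Since $\chi$ vanishes on torsion sheaves, \eqref{eq:ried} gives $\EE\,\psi(\cT\star\cT')=\psi(\cT)\psi(\cT')$. Now (i) follows from $\sum_ey^eQ_{(e)}[X]=\Pi_t[y,X]$.

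Let $\cT$ have type $\rho$, so that there are $t^{-|\rho|}$ maps $\varphi$. The stalk of $\cK/\cO$ has exactly one submodule of each finite length $e$, and it is cyclic. Hence the number of $\varphi$ with kernel of type $\eta$ is $g^\rho_{(e)\eta}\,t^{-e}b_{(e)}(t)$, where $e=|\rho|-|\eta|$. This equals
$$
t^{\nn(\eta)-\nn(\rho)-e}\langle Q_{(e)}P_\eta,Q_\rho\rangle=t^{\nn(\eta)-\nn(\rho)-e}Q_{\rho/\eta}[1].
$$
The expectation is therefore $t^{-\nn(\rho)}\sum_\eta Q_{\rho/\eta}[y^{\deg f}]\,Q_\eta[tX_f]=\hQ_\rho[tX_f+y^{\deg f}]$.
\end{proof}

Define linear operators on $\mathcal R$ by setting, for $\Phi=\Phi[X,Y,X_f]$ homogeneous of degree $\nu$,
\begin{align*}
\sC^+\Phi&=-q^{-1}\CT\ z\,\Theta[z/q]\,\Pi_q[-z,X]\ \Phi[X+z^{-1},\,Y,\,X_f],\\
\sC^0\Phi&=q^{-\nu}\CT\ w^{-d-1}\,\Pi_q[w,Y]\ \Phi[X,\,Y-w^{-1},\,X_f+(q/w)^{\deg f}].
\end{align*}
The first lowers the degree by $1$ and the second raises it by $d+1$.

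\begin{proposition}\label{prop:one}
Let $A'$ be obtained by appending a random column to an admissible map $A$. The columns which raise the rank contribute $\sC^+\Psi(A)$ to $\EE\,\Psi(A')$, and the other columns contribute $\sC^0\Psi(A)$.
\end{proposition}
\begin{proof}
Let $A:\cW\to\cV$ have eigenstructure $(\alpha,\beta,\lambda)$. Since $\im A$ is a quotient of $\cW$, we have $\Ext^1(\cO(-d),\im A)=0$. So the column induces a uniformly distributed map
$$
(\theta_1,\theta_2):\cO(-d)\to\coker A=\cE_\alpha\oplus\cT_\lambda ,
$$
whose cokernel is $\coker A'$. There are $q^{|\alpha|}$ choices for $\theta_1$, and the rank goes up exactly when $\theta_1\ne0$.

Suppose $\theta_1\ne0$. Then $\ker A'=\ker A$, so $\beta$ is unchanged. For each effective divisor $D$ of degree $e$, fix a map $s_D:\cO(-d)\to\cL_{e+1}$ with zero divisor $D$. We have $\theta_1=\iota s_D$ for a unique $D$ and a unique nowhere vanishing $\iota$. The torsion-free quotient of $\coker A'$ is $\coker\iota$. Its torsion subsheaf is $(\cL_{e+1}\oplus\cT_\lambda)/\cO(-d)$. This is the extension of $\cO_D$ by $\cT_\lambda$ given, up to sign, by the image of $\theta_2$ under the connecting map
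$$
\Hom(\cO(-d),\cT_\lambda)\to\Ext^1(\cO_D,\cT_\lambda).
$$
That map is onto because $\Ext^1(\cL_{e+1},\cT_\lambda)=0$. So, given $\theta_1$, the torsion is distributed as $\cT_\lambda\star\cO_D$. Write $\Theta[y]=\sum_e\Theta_ey^e$. By Lemmas~\ref{lem:bundle}(ii) and~\ref{lem:torsion}(i), the contribution is
$$
-\sum_{e\ge0}q^{-e-1}\,\Theta_e\,H^\perp_{e+1}\Psi(A),
$$
with $H^\perp_{e+1}$ acting on $X$. This is $\sC^+\Psi(A)$ by \eqref{eq:jing}.

Now condition on $\theta_1=0$, an event of probability $q^{-|\alpha|}$. Then $\alpha$ is unchanged. The dual of the column is uniform among the maps $\cV^*\to\cO$ which kill $\ker A^*$, that is, in $\Hom(\im A^*,\cO)$. Up to sign, its image under the connecting map
$$
\Hom(\im A^*,\cO)\to\Ext^1(\coker A^*,\cO)=\Ext^1(\cE_\beta,\cO)\oplus\Hom(\cT_\lambda,\cK/\cO)
$$
is the class $(\xi,\varphi)$ of $\coker A'^*=(\cW^*\oplus\cO)/\im A^*$. The connecting map is onto because $\Ext^1(\cW^*,\cO)=0$, so $(\xi,\varphi)$ is uniform.

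The extension of $\cT_\lambda$ defined by $\varphi$ is the fibre product of $\cK$ and $\cT_\lambda$ over $\cK/\cO$. Its torsion is $\ker\varphi$, and its torsion-free quotient is a line bundle containing $\cO$, of degree $e=\deg\im\varphi$. This bundle is $\cL_{e+d+1}$. Hence $\coker A'^*$ has torsion $\ker\varphi$, and its torsion-free quotient is given by the image of $\xi$ under the surjection
$\Ext^1(\cE_\beta,\cO)\to\Ext^1(\cE_\beta,\cL_{e+d+1})$.
By Lemmas~\ref{lem:bundle}(i) and~\ref{lem:torsion}(ii), the contribution is
$$
q^{-|\alpha|-|\beta|}\,\hQ_\alpha[X]\sum_{e\ge0}(H_{e+d+1}\hQ_\beta)[Y]\cdot[y^e]\prod_f\hQ_{\lambda^f}[t_fX_f+y^{\deg f};t_f].
$$
By homogeneity the last product is $q^{-\|\lambda\|}\prod_f\hQ_{\lambda^f}[X_f+(qy)^{\deg f};t_f]$. So the contribution is $\sC^0\Psi(A)$ by \eqref{eq:jing}.
\end{proof}

Let $\sC_{b,j}$ be the sum of all products of $j$ factors $\sC^+$ and $b-j$ factors $\sC^0$. It records the effect of $b$ random columns on the event that they raise the rank by $j$. By duality, the corresponding operator $\sR_{b,j}$ for rows is obtained by interchanging $X$ and $Y$.

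\begin{proposition}\label{prop:many}
Let $\bz$ and $\bw$ have $j$ and $l=b-j$ variables. For $\Phi$ homogeneous of degree $\nu$,
$$
\sC_{b,j}\Phi=(-q)^{-j}q^{-l\nu-(d+1)\binom l2}\qb bj\CT\ \Delta(\bz,\bw)\,\Xi ,
$$
where
$$
\Xi=\frac{z_\bullet}{w_\bullet^{d+1}}\,\Theta[\bz/q]\,\Pi_q[-\bz,X]\,\Pi_q[\bw,Y]\ \Phi[X+\bar\bz,\,Y-\bar\bw,\,X_f+(q\bar\bw)^{(f)}].
$$
\end{proposition}
\begin{proof}
Consider one product. Give the variables $z_1,z_2,\dots$ to its factors $\sC^+$ and $w_1,w_2,\dots$ to its factors $\sC^0$, in the order in which they are applied. The products then correspond to the shuffles $o$ of $\bz$ and $\bw$. A factor $\sC^0$ applied after $p$ factors $\sC^+$ and $p'$ factors $\sC^0$ carries the scalar $q^{-\nu+p-(d+1)p'}$. So the scalars multiply to $(-q)^{-j}q^{-l\nu-(d+1)\binom l2}$, times one factor $q$ for each pair in which a $z$ precedes a $w$.

Each substitution also acts on the series by which earlier operators have multiplied. This produces $\Xi$ times one factor for each pair of variables. If $z$ precedes $z'$, the factor is $\Pi_q[-z,1/z']=\omega(z/z')$. If $w$ precedes $w'$, it is $\omega(w/w')$. If $w$ precedes $z$, it is $1$. If $z$ precedes $w$, then by \eqref{eq:zeta} the factor, including the extra $q$, is
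$$
q\prod_f\frac{1-(z/qw)^{\deg f}}{1-(z/w)^{\deg f}}=\frac{q-z/w}{1-qz/w}=\frac{\omega(z/w)}{\omega(w/z)}.
$$
For any linear order $o$ on the variables, let $\Delta_o$ be $\Delta$ of the variables in that order, and put $\Gamma=\prod_{p,p'}\omega(w_{p'}/z_p)$. It remains to prove
\begin{equation}\label{eq:shuffle}
\sum_{\text{shuffles }o}\CT\ \frac{\Delta_o}{\Gamma}\,\Xi=\qb bj\CT\ \Delta(\bz,\bw)\,\Xi ,
\end{equation}
where $\Delta_o/\Gamma$ stands for the product of the factors just listed.

The coefficient of a basis element of $\mathcal R$ in $\Xi$ is a Laurent polynomial, symmetric in $\bz$ and in $\bw$. We prove \eqref{eq:shuffle} with $\Xi$ replaced by any fixed Laurent polynomial of this kind. Both sides are then polynomials in the parameter $q$. So we may take $0<q<1$ and read $\CT$ as integration over the unit torus. After relabelling variables, the left side is $1/(j!\,l!)$ times the sum over all linear orders. By \cite[III (1.4)]{Mac},
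$$
\sum_{\text{all }o}\Delta_o=[b]_q!\,\widetilde\Delta(\bz,\bw),\qquad\text{where }\widetilde\Delta(\by)=\prod_{p\ne p'}\omega(y_p/y_{p'}).
$$
The left side of \eqref{eq:shuffle} is therefore
$$
\frac{[b]_q!}{j!\,l!}\int\Xi\ \widetilde\Delta(\bz)\,\widetilde\Delta(\bw)\prod_{p,p'}\omega(z_p/w_{p'}).
$$
Averaging the right side over the permutations of $\bz$ and of $\bw$, and using the same identity, gives the same expression.
\end{proof}

Let $A$ be an $(n-a)\times(k-b)$ matrix over $\Fq[x]$ of degree at most $d$. In this section $n$ and $k$ are arbitrary, and $A$ may be empty. Let $N_q(n,k,A;\gamma,\delta,\mu)$ be the number of $n\times k$ matrices of degree at most $d$ with upper left corner $A$ and eigenstructure $(\gamma,\delta,\mu)$. Write $m=nk-(n-a)(k-b)$ for the number of free entries. We can now prove the main result.

\begin{theorem}\label{th:main}
Let $A$ have eigenstructure $(\alpha,\beta,\lambda)$. For any partitions $\gamma,\delta$ and any type $\mu$, put
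$$
\nu=|\alpha|+|\beta|+\|\lambda\|,\qquad c=a+\ell(\alpha)-\ell(\gamma),\qquad h=a+b-c .
$$
Then
$$
N_q(n,k,A;\gamma,\delta,\mu)=(-1)^c\,q^{(d+1)\left(m-\binom h2\right)-h\nu-c}
\sum_{\substack{i+j=c\\0\le i\le a,\ 0\le j\le b}}q^{j(a-i)}\qb ai\qb bj\,C_{ij},
$$
where
\begin{align*}
C_{ij}=\CT\ &\frac{z_\bullet u_\bullet}{(w_\bullet v_\bullet)^{d+1}}\,\Delta(\bz,\bw)\,\Delta(\bu,\bv)\,\Pi_q[\bw,\bar\bu]\,\Pi_{1/q}[\bz,\bar\bv]\\
&\times G_{\alpha\gamma}[\bv-\bz,\,\bar\bz-\bar\bv;q]\ G_{\beta\delta}[\bw-\bu,\,\bar\bu-\bar\bw;q]\
\mathbf G_{\lambda\mu}\bigl[(\bz+\bu)/q,\ q(\bar\bw+\bar\bv)\bigr]
\end{align*}
and the lists $\bz,\bw,\bu,\bv$ have $j$, $b-j$, $i$, $a-i$ variables respectively.
\end{theorem}
\begin{proof}
Append $b$ random columns and then $a$ random rows. A completion with the required eigenstructure has rank $n-\ell(\gamma)$, which exceeds the rank of $A$ by $c$. By Proposition~\ref{prop:one}, the required number is $q^{(d+1)m}$ times the coefficient of $\Psi(\gamma,\delta,\mu)$ in
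$$
\sum_{i+j=c}\sR_{a,i}\,\sC_{b,j}\,\Psi(\alpha,\beta,\lambda).
$$
Apply Proposition~\ref{prop:many} to the columns with variables $\bz,\bw$ and to the rows with variables $\bu,\bv$. The intermediate degree is $\nu'=\nu-j+(d+1)(b-j)$, and
$$
(b-j)\nu+(a-i)\nu'+(d+1)\left(\tbinom{b-j}2+\tbinom{a-i}2\right)=h\nu+(d+1)\tbinom h2-j(a-i).
$$
This accounts for the scalars.

The row operator substitutes $X-\bar\bv$, $Y+\bar\bu$ and $X_f+(q\bar\bv)^{(f)}$ for $X$, $Y$ and $X_f$. By \eqref{eq:zeta}, this multiplies the series $\Theta[\bz/q]\,\Pi_q[-\bz,X]\,\Pi_q[\bw,Y]$ by
$$
\prod_{p,p'}\frac{1-z_p/qv_{p'}}{1-qz_p/v_{p'}}\cdot\Pi_q[\bz,\bar\bv]\,\Pi_q[\bw,\bar\bu]=\Pi_{1/q}[\bz,\bar\bv]\,\Pi_q[\bw,\bar\bu].
$$
We obtain the first line of $C_{ij}$ multiplied by the three factors
\begin{gather*}
\Pi_q[\bv-\bz,X]\,\hQ_\alpha[X+\bar\bz-\bar\bv],\qquad \Pi_q[\bw-\bu,Y]\,\hQ_\beta[Y+\bar\bu-\bar\bw],\\
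\Theta[(\bz+\bu)/q]\prod_f\hQ_{\lambda^f}\bigl[X_f+(q\bar\bw+q\bar\bv)^{(f)};t_f\bigr].
\end{gather*}
Extracting the coefficient of $\Psi(\gamma,\delta,\mu)$ with \eqref{eq:G} gives the second line.
\end{proof}

By the \emph{discrete data} of a completion problem we mean $d,n,k,a,b$, the partitions $\alpha,\beta,\gamma,\delta$, and the multiset of triples $(\deg f,\lambda^f,\mu^f)$ with $\lambda^f,\mu^f$ not both empty. For pencils, the polynomiality below is closely related to the existence of Hall polynomials for affine quivers \cite{Hub}.

\begin{corollary}\label{cor:poly}
The number $N_q(n,k,A;\gamma,\delta,\mu)$ is given by a polynomial in $\mathbb Z[q]$ which depends only on the discrete data. Over an algebraically closed field, a completion with prescribed eigenstructure exists if and only if the formula of Theorem~\ref{th:main}, with all points of degree one, is not identically zero in $q$.
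\end{corollary}
\begin{proof}
Skew Hall--Littlewood functions have coefficients in $\mathbb Z[t]$, so the formula is an element of $\mathbb Z[q,q^{-1}]$ determined by the discrete data. Apply this first to completions of the empty matrix. It shows that matrices with the same discrete invariants as $A$ exist for all large $q$. Hence our Laurent polynomial takes integer values at all large prime powers, and so has no negative powers of $q$.

Over $\overline{\mathbb F}_p$, the matrix, the points involved and any completion are defined over a finite field, and the criterion follows. For fixed discrete data the criterion is a first-order sentence about the field. It holds over every $\overline{\mathbb F}_p$, hence over every algebraically closed field.
\end{proof}

\section{Maps defined on a subspace with a prescribed submatrix}\label{sec:monic}
Let $k\le n$. Call an $n\times k$ polynomial matrix \emph{monic} if it equals $x^dI_{n,k}$ plus terms of lower degree. For $d=1$ these are the pencils $xI_{n,k}-B$. Fix $I\subseteq[n]$ and $J\subseteq[k]$, and put $a=n-|I|$ and $b=k-|J|$. Let $A$ be the $I\times J$ submatrix of a monic matrix, with eigenstructure $(\alpha,\beta,\lambda)$. A list of $k$ invariant factors is encoded by a type $\mu$ with $\mu^\infty=\emptyset$. Let $M_q(n,k,A;\mu)$ be the number of monic matrices with these invariant factors and with $I\times J$ submatrix $A$.

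We begin with square matrices. For $d=1$ the next theorem counts the matrices in a conjugacy class with a prescribed submatrix. The case $d=1$, $I=[n]$ was solved, in a different form, in \cite{Ram26}.

\begin{theorem}\label{th:square}
For all $I,J\subseteq[n]$,
$$
M_q(n,n,A;\mu)=\frac{N_q(n,n,A;\emptyset,\emptyset,\mu)}{q^m\,\pi(b,|I\setminus J|)\,\pi(a,a)} .
$$
Only the term $(i,j)=(a,\ell(\alpha))$ of Theorem~\ref{th:main} contributes to the numerator.
\end{theorem}
\begin{proof}
Permute the rows and columns so that $A$ is the upper left corner. The numerator counts the completions with the given invariant factors and an invertible leading coefficient. The cokernel of $A(\infty)$ has dimension $|I\setminus J|$. To complete $A(\infty)$ to an invertible matrix, one chooses $b$ columns which span this cokernel and then $a$ rows which are independent modulo the earlier rows. So the denominator counts the possible leading coefficients.

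Any two of them are related by constant operations of the following kind. First change basis among the new columns and add old columns to them, so that the top $|I|$ rows agree. Then do the same with the new rows. These operations preserve $A$ and the eigenstructure, so all leading coefficients occur equally often.

Finally, $i+j=a+\ell(\alpha)$ and $i\le a$, while columns cannot raise the rank by more than $\ell(\alpha)$.
\end{proof}

\begin{corollary}\label{cor:principal}
Let $A$ be a principal $r\times r$ submatrix, let $\|\mu\|=dn$, and let $\bw$ have $n-r$ variables. Then
$$
M_q(n,n,A;\mu)=q^{d\left(\binom n2-\binom r2\right)}\CT\ w_\bullet^{-d}\,\Delta(\bw)\,\mathbf G_{\lambda\mu}[\bw,\bar\bw].
$$
\end{corollary}
\begin{proof}
Here $\alpha=\beta=\emptyset$, $\nu=dr$, $a=b=c=h=n-r$ and $m=2ar+a^2$. By \eqref{eq:orth} and the Cauchy identity, the constant term in $\bu$ of $\Delta(\bu)\Pi_q[\bw,\bar\bu]\Phi(\bu)$ is $(q;q)_a\Phi(\bw)$ for every symmetric polynomial $\Phi$ divisible by $u_\bullet$. Therefore
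$$
C_{a0}=(q;q)_a\CT\ w_\bullet^{-d}\,\Delta(\bw)\,\mathbf G_{\lambda\mu}[\bw/q,\,q\bar\bw].
$$
By homogeneity the last factor is $q^{-da}\mathbf G_{\lambda\mu}[\bw,\bar\bw]$. By \eqref{eq:pi}, the scalars in Theorems~\ref{th:main} and~\ref{th:square} combine with these to give $q^{d(ar+\binom a2)}$, and $ar+\binom a2=\binom n2-\binom r2$.
\end{proof}

For example, let $d=r=1$ and $n=2$, with corner entry $0$, and take the class of nonzero nilpotent matrices. Since $G_{(1)(2)}[w,w^{-1};t]=2(1-t)w$, the formula gives the correct value $2(q-1)$.

\begin{remark}
By \eqref{eq:one} and \eqref{eq:G}, the sum of $G_{\rho\tau}[\by,\by';t]$ over all $\tau$ of size $e$ is the coefficient of $\zeta^e$ in $\Pi_0[\by,\zeta]\,\hQ_\rho[\zeta/(1-t)+\by';t]$. Making this replacement at each $f$ in Theorem~\ref{th:square} counts the matrices with a given submatrix and a given characteristic polynomial.
\end{remark}

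When $k<n$ the possible leading coefficients need not be equivalent, and one more piece of data enters. Let $\cF=\coker A$. Its fibre at infinity is $\cF(\infty)=\Fq^I/\Fq^{I\cap J}$. Let $S$ be the image of $\Fq^{I\cap[k]}$ in this fibre. For a subspace $S'\subseteq S$, write
$$
\ker\bigl(\cF\to\cF(\infty)/S'\bigr)\cong\cE_{\alpha(S')}\oplus\cT_{\lambda(S')},
$$
and put
\begin{equation}\label{eq:mobius}
\Psi^\circ=\frac1{\pi(b,\dim S)}\sum_{S'\subseteq S}(-1)^eq^{\binom e2-be}\,\Psi(\alpha(S'),\beta,\lambda(S')),\qquad e=\dim S/S' .
\end{equation}

This sum reduces to $2^{\dim S}$ explicit terms. Order the indecomposable summands of $\cF$ with nonzero fibre at $\infty$: first the line bundles by increasing degree, then the torsion summands by decreasing length. Each maps to each later one nontrivially on the fibre. So an automorphism of $\cF$ carries $S'$ to the coordinate subspace on its set $E$ of pivots, the first nonzero positions of its vectors. Thus $(\alpha(S'),\lambda(S'))$ arises by subtracting $1$ from the parts of $\alpha$ and $\lambda^\infty$ at positions outside $E$. If $S$ has pivot set $E_0$, then each $E\subseteq E_0$ occurs $q^g$ times, where $g$ counts the pairs $p<p'$ with $p\in E$ and $p'\in E_0\setminus E$.

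Let $\varepsilon$ be the specialization $X\mapsto1/(1-q)$, $X_\infty\mapsto1/(1-q^{-1})$. Let $\kappa$ be the substitution $X_f\mapsto t_fX_f+1$ for all $f\ne\infty$, and let $\Theta'$ be $\Theta$ without its factor at $\infty$. For $s\le a$ and $\bu=(u_1,\dots,u_s)$, define
$$
\sD_{a,s}\Phi=\frac{q^{\binom s2}}{(q;q)_s}\,\kappa^{a-s}\CT\ u_\bullet\,\Delta(\bu)\,\Theta'[\bu/q]\ \Phi\big|_{Y=\bar\bu},
$$
and put $\sD_{a,s}=0$ for $s>a$.

\begin{theorem}\label{th:rect}
For all $k\le n$ and all $I,J$, the number $M_q(n,k,A;\mu)$ is $q^{dm}$ times the coefficient of $\psi(\cT_\mu)$ in
$$
\sum_{j=0}^b\sD_{a,\,\ell(\beta)+b-j}\ \varepsilon\ \sC_{b,j}\,\Psi^\circ ,
$$
where $\sC_{b,j}$ is given by Proposition~\ref{prop:many}.
\end{theorem}
\begin{proof}
We first make an observation about an arbitrary admissible map $A_0:\cW\to\cV$. Append a random block $B$ of $b$ columns with $B(\infty)$ fixed. \emph{The distribution of the resulting eigenstructure depends only on the image of $B(\infty)$ in $\coker A_0(\infty)$.} Indeed, the eigenstructure is preserved by $B\mapsto Bg+A_0g'$ for $g\in\GL_b(\Fq)$ and $g':\cO(-d)^b\to\cW$. The value $g'(\infty)$ is arbitrary because $\cW(d)$ is generated by global sections, so these operations connect any two values of $B(\infty)$ with the same image. Dually, for a block $R$ of rows only the kernel of $R(\infty)$ on $\ker A_0(\infty)$ matters.

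Choose one of the $q^{dm}$ monic completions at random, and let $A_1$ consist of its rows indexed by $I$. By \eqref{eq:one}, $\varepsilon\Psi(A_1)$ depends only on $\ker A_1$ and on the torsion of $\coker A_1$ away from $\infty$.

\emph{Columns.} By the observation, we may instead choose the new columns subject only to their image in $\cF(\infty)$ being $S$. By M\"obius inversion, the indicator of this event is the sum over $S'\subseteq S$ of $(-1)^eq^{\binom e2}$ times the indicator that the image lies in $S'$. The probability of the latter event, divided by that of the former, is $q^{-be}/\pi(b,\dim S)$.

The image lies in $S'$ exactly when the new columns map into
$$
\cV_{S'}=\ker\bigl(\cO^I\to\cF(\infty)/S'\bigr).
$$
This is a sum of copies of $\cO$ and $\cO(-1)$, so it is admissible. The map $A$ factors through it, and as a map into $\cV_{S'}$ it has eigenstructure $(\alpha(S'),\beta,\lambda(S'))$. Replacing the target by $\cV_{S'}$ changes neither the rank nor the value of $\varepsilon\Psi$. By Proposition~\ref{prop:one}, the event that the columns raise the rank by $j$ therefore contributes $\varepsilon\,\sC_{b,j}\Psi^\circ$ to $\EE\,\varepsilon\Psi(A_1)$.

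\emph{Rows.} Fix $A_1$ in this event. Its kernel $\cN$ has rank $s=\ell(\beta)+b-j$. The leading coefficient of the remaining $a$ rows is injective on $\cN(\infty)$, so $s\le a$. Let $\cV'\subseteq\cO^I$ be the preimage of the part of the torsion of $\coker A_1$ supported away from $\infty$. It is admissible, since it is a subsheaf of $\cO^I$ and $\cO(-d)^k$ maps onto it generically. Let $A_2$ be $A_1$ with target $\cV'$. Then
$$
\Psi(A_2)=\varepsilon\Psi(A_1),\qquad \ker A_2(\infty)=\cN(\infty).
$$
Over the affine line $\cV'$ is a direct summand of $\cO^I$. So appending the same rows to $A_1$ and to $A_2$ gives the same torsion away from $\infty$.

By the observation, we may choose the rows for $A_2$ subject only to the first $s$ of them being invertible on $\cN(\infty)$. This event has probability $\pi(s,s)$. It says that these $s$ rows raise the rank by $s$ and create no torsion at $\infty$. Hence the conditional expectation of $\Psi$ after these rows is $\sR_{s,s}\Psi(A_2)/\pi(s,s)$, evaluated at $Y=X_\infty=0$.

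The remaining $a-s$ rows are unconstrained and cannot raise the rank. By the proof of Proposition~\ref{prop:one}, each replaces the torsion by the kernel of a random map to $\cK/\cO$. By Lemma~\ref{lem:torsion}(ii) with $y=1$, each therefore acts as $\kappa$. By Proposition~\ref{prop:many} and \eqref{eq:pi}, the expected value of $\psi$ on the final torsion is $\sD_{a,s}\,\varepsilon\Psi(A_1)$. Averaging over $A_1$ completes the proof.
\end{proof}

For $d=1$ the next corollary counts the extensions to $W$, with given invariant factors, of a given map from a subspace $W_0\subseteq W$ into $V$. The case $W_0=0$ is the problem of \cite{Ram17}, and the case $W=V$ is that of \cite{Ram26}.

\begin{corollary}
Let $I=[n]$ and $\bz=(z_1,\dots,z_b)$. With $e=\dim S/S'$ as before,
\begin{multline*}
M_q(n,k,A;\mu)=\frac{q^{dnb+\binom b2}}{(q;q)_b}\sum_{S'\subseteq S}(-1)^eq^{\binom e2-be}\\
\times\CT\ \Delta(\bz)\prod_{i=1}^b\frac{z_i(1-z_i)}{1-z_i/q}\ \hQ_{\alpha(S')}\Bigl[\frac1{1-q}+\bar\bz\Bigr]\,\mathbf G_{\lambda\mu}[\bz/q,0].
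\end{multline*}
\end{corollary}
\begin{proof}
We have $a=0$, $\beta=\lambda^\infty=\emptyset$ and $\dim S=b$, so only $j=b$ contributes. The specialization $\varepsilon$ sends $\Pi_q[-\bz,X]\,\Pi_{1/q}[\bz/q,X_\infty]$ to $\prod_i(1-z_i)/(1-z_i/q)$. Now use \eqref{eq:pi} and \eqref{eq:G}.
\end{proof}

\begin{remark}
Let us recover \eqref{eq:ram}. Take $I=J=\emptyset$ and put $p=n-k$. Then $\Psi^\circ=1$ and only $j=0$ contributes. The element $\sC_{k,0}1=\hQ_{((d+1)^k)}[Y]$ is the value of $\Psi$ on the $0\times k$ matrix, and at $Y=\bar\bu$ it equals $q^{-(d+1)\binom k2}(q;q)_k\,u_\bullet^{-d-1}$. Using \eqref{eq:zeta} to apply $\kappa^p$, we find
$$
M_q(n,k,\emptyset;\mu)=q^{d\left(nk-\binom k2\right)}\CT\ u_\bullet^{-d}\,\Delta(\bu)\prod_{i=1}^k\frac{1-q^{-p}u_i}{1-u_i}\ \mathbf G_{\emptyset\mu}[q^{-p-1}\bu,0].
$$
Now let $d=1$ and $e=\|\mu\|\le k$. For a symmetric function $\Phi$ of degree $k$, \eqref{eq:orth} gives
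$$
\CT\ u_\bullet^{-1}\Delta(\bu)\,\Phi[\bu]=\langle\Phi,Q_{(1^k)}\rangle=\Phi\Bigl[\frac1{q-1}\Bigr]\prod_{i=1}^k(q^i-1).
$$
Moreover $\mathbf G_{\emptyset\mu}[1/(q-1),0]=1/\aut\cT_\mu$ by \eqref{eq:one}. The part of degree $k-e$ of the product over $i$ specializes to the complete symmetric polynomial of that degree in $q^{-1},\dots,q^{-p}$. The count becomes
$$
\frac{q^{\binom{k+1}2-e}}{\aut\cT_\mu}\prod_{i=k-e+1}^k(q^i-1)\prod_{i=e+1}^k(q^{n-i}-1).
$$
This is \eqref{eq:ram}, since $|\mathcal C|=|\GL_e(\Fq)|/\aut\cT_\mu$.
\end{remark}

\section{Restrictions of a map defined on a subspace}\label{sec:res}
In this section $d=1$. Let $W\subseteq V$ have dimensions $k\le n$, and let $T:W\to V$ be linear. Its pencil has an eigenstructure $(\gamma,\emptyset,\mu)$ with $\ell(\gamma)=n-k$ and $\mu^\infty=\emptyset$. By Kronecker's classification, the pair $(\gamma,\mu)$ is a complete invariant of $(W,T)$ under $\GL(V)$. We call it the \emph{class} of $T$. In the language of \cite{AR,Ram26}, $\mu$ describes the operator part of $T$, and the defect dimensions form the conjugate of the partition $(\gamma_1-1,\dots,\gamma_{n-k}-1)$.

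Since $\Hom(\cO,\cO(-1))=\Ext^1(\cO,\cO(-1))=0$, automorphisms of the cokernel lift uniquely to the pencil. So the stabilizer of $(W,T)$ in $\GL(V)$ has order
$$
Z(\gamma,\mu)=\aut(\cE_\gamma\oplus\cT_\mu)=q^{\ell(\gamma)\|\mu\|}\,\aut\cE_\gamma\,\prod_ft_f^{-|\mu^f|-2\nn(\mu^f)}b_{\mu^f}(t_f),
$$
with $\aut\cE_\gamma$ as in \eqref{eq:aut}. The next theorem answers \cite[Problem~2.7]{Ram26}, which is solved there for $W=V$.

\begin{theorem}\label{th:res}
Let $T:W\to V$ have class $(\gamma,\mu)$, and let $(\alpha,\lambda)$ be a class of maps defined on subspaces of $V$ of dimension $k-b$. The number of subspaces $U\subseteq W$ for which $T|_U:U\to V$ has class $(\alpha,\lambda)$ is
$$
\frac{Z(\gamma,\mu)}{Z(\alpha,\lambda)}\cdot\frac{q^{(2n-k)b+\binom b2}}{(q;q)_b}\,
\CT\ z_\bullet\,\Delta(\bz)\,G_{\alpha\gamma}[-\bz,\bar\bz;q]\,\mathbf G_{\lambda\mu}[\bz/q,0],
$$
where $\bz=(z_1,\dots,z_b)$.
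\end{theorem}
\begin{proof}
Fix a map of class $(\alpha,\lambda)$, with pencil $A$, and let $E$ be the number of pairs $(W',T')$ of class $(\gamma,\mu)$ which extend it. Counting incident pairs between the two $\GL(V)$-orbits shows that the required number is $E\,Z(\gamma,\mu)/Z(\alpha,\lambda)$.

A completion of $A$ by $b$ columns with eigenstructure $(\gamma,\emptyset,\mu)$ has an injective leading coefficient. It amounts to such a pair $(W',T')$ together with an extension of the basis of the smaller domain to a basis of $W'$. Hence
$$
N_q(n,k,A;\gamma,\emptyset,\mu)=q^{bk}\,\pi(b,b)\,E .
$$
Now apply Theorem~\ref{th:main} with $a=h=0$, $c=j=b$ and $m=nb$, and use \eqref{eq:pi}.
\end{proof}

The case singled out in \cite{Ram26} takes a simpler form.

\begin{corollary}\label{cor:simple}
If $\lambda=\mu=\emptyset$, the number in Theorem~\ref{th:res} is $q^{bk}/|\GL_b(\Fq)|$ times the coefficient of $\hQ_\alpha$ in $\hQ_{(1^b,\gamma)}$.
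\end{corollary}
\begin{proof}
By \eqref{eq:G} and \eqref{eq:jing}, the constant term is the coefficient of $\hQ_\gamma$ in $(H_1^\perp)^b\hQ_\alpha$. This equals $\langle\hQ_\alpha,H_1^b\hQ_\gamma\rangle/\langle\hQ_\gamma,\hQ_\gamma\rangle$, and $H_1^b\hQ_\gamma=q^{b|\gamma|+\binom b2}\hQ_{(1^b,\gamma)}$. We have $|\gamma|=2n-k$ and $|\alpha|=|\gamma|+b$, so \eqref{eq:aut} gives
$$
\frac{Z(\alpha,\emptyset)}{Z(\gamma,\emptyset)}=(-1)^bq^{2b(n-k)+3\binom b2+b|\gamma|}\,\frac{\langle\hQ_\alpha,\hQ_\alpha\rangle}{\langle\hQ_\gamma,\hQ_\gamma\rangle}.
$$
Substituting these in Theorem~\ref{th:res} gives the result.
\end{proof}

\begin{remark}
The coefficient in Corollary~\ref{cor:simple} is computed without cancellation by \eqref{eq:straight}, as every $\sigma_i$ is positive. For example, let $n=7$ and $k=5$, and let $T$ be given by $e_1\mapsto e_2\mapsto e_3\mapsto e_4$ and $e_5\mapsto e_6\mapsto e_7$. Then $\gamma=(5,4)$. Take $b=1$ and $\alpha=(4,3,3)$. The sequence $(1,5,4)$ straightens to $\alpha$ through $(4,2,4)$ or through $(3,3,4)$, so the number of restrictions is
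$$
\frac{q^5}{q-1}\,(1-q^{-1})\Bigl(\frac{q^2-1}{q^3}+1\Bigr)=q\,(q^3+q^2-1).
$$
The last factor has a root between $0$ and $1$. So even in this case the answer is not a quotient of products of factors $q^i$ and $q^i-1$, as it is in \eqref{eq:ram}.
\end{remark}

\end{document}
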